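\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\MEF}{\mathrm{MEF}}
\newcommand{\TMEF}{\mathrm{TMEF}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\ATR}{\mathrm{ATR}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\stops}{{\downarrow}}

\title{The strength of Motzkin's Theorem on minimal Euclidean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the effective content and the logical strength of Motzkin's theorem that every Euclidean domain has a minimal Euclidean function. Both were left open by Downey and Kach. Over $\RCA_0$ the theorem is equivalent to $\ACA_0^+$, that is, to the existence of $\omega$-jumps. There is a computable Euclidean domain all of whose Euclidean functions compute $0^{(\omega)}$, and there is one whose $n$th Motzkin set is $\Pi^0_{2n}$-complete for every $n\geq 1$. These bounds are optimal. The proofs turn colorings of exactly large sets into rings. We also show that the transfinite form of the theorem is equivalent to $\ATR_0$, and we find the exact complexity of deciding whether a computable principal ideal domain is Euclidean.
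\end{abstract}

\section{Introduction}

Let $R$ be a countable integral domain and let $R^\bullet=R\setminus\{0\}$. A {\em Euclidean function} on $R$ is a map $\varphi\colon R^\bullet\to\Nat$ such that for all $y\in R$ and $d\in R^\bullet$ there is $q\in R$ with $y-qd=0$ or $\varphi(y-qd)<\varphi(d)$. The domain is {\em Euclidean} if it has such a function. If a countable well-order is allowed in place of $\Nat$, we speak of {\em transfinite} Euclidean functions and {\em transfinitely Euclidean} domains. Euclidean functions are ordered pointwise. Our subject is the following classical result.

\begin{theorem}[Motzkin \cite{Mot}, see also Samuel \cite{Sam}]\label{thm:motzkin}
Every Euclidean domain has a minimal Euclidean function.
\end{theorem}

We call this statement $\MEF$. The pointwise minimum of two Euclidean functions is Euclidean, so a minimal Euclidean function is the least one. Some authors also require $\varphi(d)\leq\varphi(de)$. The minimal function has this property, and so do all the Euclidean functions we construct. Our results therefore hold under either convention.

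The effective theory of Euclidean functions was developed by Schrieber \cite{Sch} and by Downey and Kach \cite{DK}. The minimal Euclidean function of a computable domain is computable in $0^{(\omega)}$, but the lower bounds of \cite{DK} stop at the second level of the arithmetical hierarchy. In Reverse Mathematics \cite{Sim}, the same work leaves $\MEF$ between $\ACA_0$ and $\ACA_0^+$. We know of no later improvement of these bounds.

We close both gaps. We prove that $\MEF$ is equivalent to $\ACA_0^+$ over $\RCA_0$. We show that each step of Motzkin's construction can cost two quantifiers, even in a domain with a computable Euclidean function. We also build a computable Euclidean domain in which {\em every} Euclidean function computes $0^{(\omega)}$, and which has no arithmetical transfinite Euclidean function.

The same method shows that the transfinite form of $\MEF$ is equivalent to $\ATR_0$. It also shows that being Euclidean is a $\Pi^0_{\omega+1}$-complete property of computable domains, and that being transfinitely Euclidean is $\Pi^1_1$-complete.

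The guiding idea comes from the analysis by Carlucci and Zdanowski \cite{CZ} of Ramsey's Theorem for {\em exactly large} sets, the finite sets $S\subseteq\Nat$ with $|S|=\min(S)+1$. The first element of such a set says how many elements follow, and those can serve as the stages of nested applications of the Limit Lemma. In this way one computable coloring carries all the finite jumps. In \cite{CZ} the jumps are read off from a homogeneous set. Here we build a ring in which division with remainder evaluates the nested limits, one limit for each division.

On the algebraic side, we adjoin indeterminates as quotients, give weights to the resulting remainders, and invert the primes of weight zero. We take this device from Conidis, Nielsen and Tombs \cite{CNT}, who used it to realize every indecomposable ordinal as a Euclidean order type. In our setting the weights must be highly non-computable while the ring stays computable. We therefore attach to each prime only a finite label, and let the ring determine the weight.

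\section{$\MEF$ and the Motzkin sets}\label{sec:known}

We start with the classical proof of Theorem \ref{thm:motzkin}, from which all our upper bounds derive. We then collect the earlier results and fix some notation.

\begin{proof}[Proof of Theorem \ref{thm:motzkin}]
Define the {\em Motzkin sets} of a domain $R$ by
\begin{equation}\label{eq:motzkin}
M_n=\Bigl\{d\in R^\bullet : \forall y\,\exists q\ \Bigl(y-qd\in\{0\}\cup\bigcup_{m<n}M_m\Bigr)\Bigr\}.
\end{equation}
These sets increase with $n$. If they cover $R^\bullet$, then $\mu(d)=\min\{n: d\in M_n\}$ is a Euclidean function. If $\varphi$ is any Euclidean function, induction on $\varphi(d)$ gives $d\in M_{\varphi(d)}$. In that case the sets do cover $R^\bullet$, and $\mu\leq\varphi$.
\end{proof}

The proof also gives {\em Motzkin's criterion}: $R$ is Euclidean if and only if $R^\bullet=\bigcup_n M_n$. The set $M_0$ consists of the units, so it is $\Sigma^0_1$ in $R$. Counting quantifiers in \eqref{eq:motzkin} yields the following known bound.

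\begin{proposition}\label{prop:upper}
If $R$ is a computable domain, then $M_n$ is $\Pi^0_{2n}$ for $n\geq1$, uniformly in $n$ and in an index for $R$. If $R$ is Euclidean, its minimal Euclidean function is computable in $0^{(\omega)}$.
\end{proposition}

The earlier lower bounds are listed for comparison. Our proofs do not depend on them.

\begin{theorem}[Downey and Kach \cite{DK}]\label{thm:DK}$\,$
\begin{enumerate}
\item There is a computable Euclidean domain in which $M_1$ is $\Pi^0_2$-complete.
\item There is a computable Euclidean domain with no $0'$-computable Euclidean function.
\item There is a computable Euclidean domain with no computable transfinite Euclidean function.
\item $\MEF$ implies $\ACA_0$ over $\RCA_0$.
\end{enumerate}
\end{theorem}

The system $\ACA_0^+$ is $\RCA_0+\forall X\exists Y(Y=X^{(\omega)})$. Equivalently, it is $\ACA_0$ with arithmetical recursion along $\Nat$. Write $[\Nat]^{!\omega}$ for the family of exactly large sets. The principle $\RT(!\omega)$ says that for each $C\colon[\Nat]^{!\omega}\to2$, every infinite set has an infinite subset on whose exactly large subsets $C$ is constant.

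\begin{theorem}[Carlucci and Zdanowski \cite{CZ}]\label{thm:CZ}
$\RT(!\omega)$ is equivalent to $\ACA_0^+$ over $\RCA_0$.
\end{theorem}

We identify finite sequences with their codes, and exactly large sets with their increasing enumerations $(a,t_1,\dots,t_a)$. We fix a pairing bijection with $\pair{k,e}\geq k$. The notation $\{e\}^Z_t(x)\stops$ means that $e,x<t$ and that the computation halts in fewer than $t$ steps, with all queries below $t$. Put $Z'=\{e:\{e\}^Z(e)\stops\}$ and $Z'_t=\{e:\{e\}^Z_t(e)\stops\}$.

We use the approximations to the finite jumps that \cite{CZ} adapts from Dzhafarov and Hirst \cite{DH}:
$$
Z[\,]=Z,\qquad Z[t_1,\dots,t_j,t]=(Z'_t)[t_1,\dots,t_j].
$$
For $j\geq1$ the set $Z[t_1,\dots,t_j]$ depends only on $Z$ below $t_j$. Since $Z'_t$ converges pointwise to $Z'$, for all $j\geq 0$ and all $m,t_1,\dots,t_j$ we have
\begin{equation}\label{eq:approx}
Z[t_1,\dots,t_j,t]\text{ and }Z'[t_1,\dots,t_j]\text{ agree below $m$ for all large $t$.}
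\end{equation}
This is provable in $\ACA_0$.

\section{$\MEF$ and closure under the $\omega$-jump}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Over $\RCA_0$, the three statements below are equivalent.
\begin{enumerate}
\item $\MEF$,
\item $\forall X\exists Y(Y=X^{(\omega)})$,
\item $\RT(!\omega)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:reversal} gives the implication from (1) to (2), and Theorem \ref{thm:upper} gives the converse. The equivalence of (2) and (3) is Theorem \ref{thm:CZ}. The computability-theoretic counterparts are Theorems \ref{thm:levels} and \ref{thm:all}.

\subsection{Lower Bounds}

We associate a domain $R_T$ with every set $T$ of finite sequences. The Euclidean functions on $R_T$ will correspond to the following simpler objects.

\begin{definition}
Let $T\subseteq\Nat^{<\omega}$ be any set, not necessarily a tree. A {\em ranking} of $T$ is a function $w\colon\Nat^{<\omega}\to\Nat$ such that
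\begin{enumerate}
\item if $\sigma\notin T$, then $w(\sigma)=0$;
\item if $\sigma\in T$, then $w(\sigma\cat t)<w(\sigma)$ for infinitely many $t$.
\end{enumerate}
\end{definition}

In particular, a ranking is positive on $T$.

\paragraph{The ring $R_T$.}
Let $A=\F_2[x_0,x_1,\dots]$ and $A_s=\F_2[x_i:i<s]$. The {\em height} $h(b)$ of $b\in A$ is the least $s$ with $b\in A_s$. By a {\em prime} we always mean an irreducible element of $A$. The ring $A$ has unique factorization, its only unit is $1$, and factorizations can be found by bounded search. These facts are available in $\RCA_0$.

Each prime $p$ will receive a {\em label} $\ell(p)$, which is a finite subset of $T$. An {\em $s$-successor} of a finite set $F\subseteq T$ is a set of the form
$$
T\cap\{\sigma\cat t_\sigma:\sigma\in F\},\qquad\text{where }t_\sigma\geq s\text{ for each }\sigma\in F.
$$
Consider triples $(b,d,G)$ in which $b,d\in A$ and $G$ is a finite set of sequences. Such a triple is {\em admissible} if $d\neq0$, the polynomials $b$ and $d$ have no common prime divisor, and one of the following holds.
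\begin{itemize}
\item[(A1)] $b=0$, $d=1$, and $G=\{\sigma\}$ for some $\sigma\in T$.
\item[(A2)] $d$ is prime and $G$ is an $h(b)$-successor of $\ell(d)$.
\item[(A3)] $d$ is a product of two or more primes, not necessarily distinct, and $G$ is the union of their labels.
\end{itemize}
Fix a primitive recursive list $(b_j,d_j,G_j)$ of all triples, indexed by the {\em odd} numbers $j$, such that $b_j,d_j\in A_j$. Repetitions are allowed.

We define the labels by recursion on height. Suppose that the primes in $A_j$ have been labelled. Call $j$ {\em active} if $j$ is odd and $(b_j,d_j,G_j)$ is admissible. In that case put
$$
r_j=b_j-x_jd_j,\qquad \ell(r_j)=G_j.
$$
The polynomial $r_j$ has degree one in $x_j$ and coprime coefficients, so it is a prime of height $j+1$. Whether or not $j$ is active, all remaining primes of height $j+1$ are called {\em ordinary}. Each of them gets as its label the set of members of $T$ with code at most $j$.

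Let $U$ be the multiplicative set generated by the primes with empty label, and let
$$
R_T=U^{-1}A.
$$
We present $R_T$ as a set of fractions in lowest terms. The active numbers, the labels and the ring are primitive recursive in $T$, uniformly, so they exist in $\RCA_0$.

The ring $R_T$ has unique factorization. Each $d\in R_T^\bullet$ is a unit times a unique product $p_1\cdots p_k$ of primes with nonempty labels. We call $p_1,\dots,p_k$ the {\em factors} of $d$. By (A1), for each $\sigma\in T$ we can compute a prime $p_\sigma$ with $\ell(p_\sigma)=\{\sigma\}$.

\begin{lemma}[$\RCA_0$]\label{lem:up}
For each ranking $w$ of $T$ there is a Euclidean function $\varphi_w$ on $R_T$, computable in $T\oplus w$, such that $\varphi_w(p_\sigma)=w(\sigma)$ for all $\sigma\in T$.
\end{lemma}

\begin{proof}
For finite $F\subseteq T$ let $\bar w(F)$ be the maximum of $w$ on $F$, with $\bar w(\emptyset)=0$. If $d$ has factors $p_1,\dots,p_k$, listed with multiplicity, put
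$$
\varphi_w(d)=\bar w(\ell(p_1))+\dots+\bar w(\ell(p_k)).
$$
Then $\varphi_w$ vanishes on units and takes products to sums. Also $\varphi_w(p)=\bar w(\ell(p))$ for every prime $p$.

Let $y\in R_T$ and $z\in R_T^\bullet$, and suppose that $z$ does not divide $y$. Write $y/z$ in lowest terms as $b/(ud)$, where $u\in U$ and $d\neq1$ is a product of primes with nonempty labels. We have $yud=bz$, and no factor of $d$ divides $b$. Hence $z=gd$ for some $g\in R_T^\bullet$, and $y=gb/u$.

We claim that there is $G$ such that $(b,d,G)$ is admissible and $\bar w(G)<\varphi_w(d)$. If $d$ is prime, choose for each $\sigma\in\ell(d)$ a number $t_\sigma\geq h(b)$ with $w(\sigma\cat t_\sigma)<w(\sigma)$, and let $G$ be the resulting successor of $\ell(d)$. Otherwise take $G$ as in (A3). Then $\varphi_w(d)$ is a sum of at least two positive terms, and $\bar w(G)$ is the largest of these terms. This proves the claim.

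Take $j$ with $(b_j,d_j,G_j)=(b,d,G)$. Then $y-(x_j/u)z=gr_j/u$, and
$$
\varphi_w(gr_j/u)=\varphi_w(g)+\bar w(G)<\varphi_w(g)+\varphi_w(d)=\varphi_w(z).\qedhere
$$
\end{proof}

For the converse we must show that $R_T$ has no unintended small remainders. The variables of even index, which are never used as quotients, serve as test elements.

\begin{lemma}[$\RCA_0$]\label{lem:algebra}
Let $s$ be even and let $p\in A_s$ be a prime with nonempty label. Suppose that $r\in R_T$ and $r\equiv x_s\pmod{pR_T}$, and write $r=c/u$ in lowest terms. Then $r\neq0$, and some prime $\pi$ dividing $cu$ in $A$ satisfies one of the following.
\begin{enumerate}
\item $\pi$ is ordinary and $h(\pi)>s$.
\item $\pi=r_j$ for an active $j$ such that $p$ divides $d_j$ and $h(b_j)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the domain $A_s/pA_s$, so that $A/pA=D[x_s,x_{s+1},\dots]$. Denote reduction modulo $p$ by a bar. Since $p$ divides no element of $U$, we have $\bar u\neq0$ and
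\begin{equation}\label{eq:cong}
\bar c=x_s\bar u.
\end{equation}
Thus $\bar c\neq0$ and $r\neq0$.

Suppose that no prime divisor of $cu$ satisfies (1) or (2). Since $s$ is not active, each prime divisor $\pi$ of $cu$ is then of one of three kinds:
\begin{itemize}
\item[(a)] $\pi\in A_s$;
\item[(b)] $\pi=r_j$, where $j>s$, $p$ divides $d_j$, and $b_j\in A_s$;
\item[(c)] $\pi=r_j$, where $j>s$ and $p$ does not divide $d_j$.
\end{itemize}
In cases (a) and (b) we have $\bar\pi\in D$. In case (c), $\bar\pi$ lies in $D[x_s,\dots,x_j]$ and has degree one in $x_j$.

If kind (c) does not occur, then $\bar c$ and $\bar u$ are nonzero elements of $D$, contrary to \eqref{eq:cong}. Otherwise let $j$ be largest such that $r_j$ is a divisor of kind (c). This prime divides exactly one of $c$ and $u$. So exactly one side of \eqref{eq:cong} has positive degree in $x_j$, which is again impossible.
\end{proof}

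Say that $d\in R_T^\bullet$ {\em carries} a sequence $\sigma$ if either $\sigma\notin T$, or $\sigma\in\ell(p)$ for some factor $p$ of $d$. This relation is computable in $T$.

\begin{lemma}\label{lem:descent}
Let $\varphi$ be a Euclidean function on $R_T$, possibly transfinite. Suppose that $\sigma\in T$ and that $d$ carries $\sigma$. Then for infinitely many $t$ there is an $r$ that carries $\sigma\cat t$ and satisfies $\varphi(r)<\varphi(d)$. This is provable in $\RCA_0$ for $\Nat$-valued $\varphi$, and in $\ACA_0$ in general.
\end{lemma}

\begin{proof}
We may assume that $\varphi(d)$ is least among the elements carrying $\sigma$. For $\Nat$-valued $\varphi$ this uses only the $\Sigma^0_1$ least number principle. Let $p$ be a factor of $d$ with $\sigma\in\ell(p)$, and let $s$ be any even number above $h(p)$ and the code of $\sigma$. We find a suitable $t>s$.

Divide $x_s$ by $d$ according to $\varphi$, and let $r$ be the remainder. Then $r\equiv x_s\pmod{pR_T}$, so $r\neq0$ by Lemma \ref{lem:algebra}. Hence $\varphi(r)<\varphi(d)$, and $r$ does not carry $\sigma$.

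Let $\pi$ be the prime given by Lemma \ref{lem:algebra}. If $\ell(\pi)\neq\emptyset$, then $\pi$ cannot divide the denominator of $r$, so it is a factor of $r$. Thus $r$ carries every member of $\ell(\pi)$, and therefore $\sigma\notin\ell(\pi)$.

Ordinary primes of height above $s$ have $\sigma$ in their labels. So $\pi=r_j$, where $p$ divides $d_j$ and $h(b_j)>s$. Case (A1) cannot hold for $j$, because $d_j\neq1$. Case (A3) would give $\sigma\in\ell(p)\subseteq\ell(\pi)$. Hence $d_j=p$, and $\ell(\pi)$ is an $h(b_j)$-successor of $\ell(p)$. So there is $t>s$ such that $\sigma\cat t\in\ell(\pi)$ or $\sigma\cat t\notin T$. In both cases $r$ carries $\sigma\cat t$.
\end{proof}

\begin{theorem}[$\ACA_0$]\label{thm:transfer}
The domain $R_T$ is Euclidean if and only if $T$ has a ranking. If $\mu$ is a minimal Euclidean function on $R_T$, then $T$ has a least ranking $\rho$, and for all $\sigma\in T$,
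\begin{equation}\label{eq:rho}
\mu(p_\sigma)=\rho(\sigma)=1+\liminf_t\rho(\sigma\cat t).
\end{equation}
\end{theorem}

\begin{proof}
Given a Euclidean function $\varphi$, let $w_\varphi(\sigma)=\min\{\varphi(d):d\text{ carries }\sigma\}$ for $\sigma\in T$, and let $w_\varphi$ be $0$ elsewhere. By Lemma \ref{lem:descent} this is a ranking. Together with Lemma \ref{lem:up}, this proves the first assertion.

Put $\rho=w_\mu$. For every ranking $w$ and every $\sigma\in T$,
$$
\rho(\sigma)\leq\mu(p_\sigma)\leq\varphi_w(p_\sigma)=w(\sigma).
$$
So $\rho$ is the least ranking, and the choice $w=\rho$ gives $\mu(p_\sigma)=\rho(\sigma)$.

Finally, let $\beta$ be least such that $\rho(\sigma\cat t)<\beta$ for infinitely many $t$. Then $\beta\leq\rho(\sigma)$. Changing the single value $\rho(\sigma)$ to $\beta$ leaves a ranking, so $\rho(\sigma)=\beta$.
\end{proof}

\paragraph{From colorings to rings.}
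Let $C\colon[\Nat]^{!\omega}\to\Nat$. A {\em lower limit} of $C$ is an $\Nat$-valued extension $C^*$ of $C$ to all nonempty initial segments of exactly large sets, such that
$$
C^*(a,t_1,\dots,t_j)=\liminf_t C^*(a,t_1,\dots,t_j,t)\qquad\text{for }j<a.
$$
There is at most one lower limit, by downward induction on $j$. Let $T_C$ consist of
\begin{itemize}
\item the nonempty proper initial segments of exactly large sets, and
\item the sequences $S\cat\tau$ with $S$ exactly large, $\tau\in\Nat^{<\omega}$ and $|\tau|<C(S)$.
\end{itemize}

\begin{lemma}[$\ACA_0$]\label{lem:coloring}
If $C$ takes values in $\{0,1\}$, or if $C$ has a lower limit, then $T_C$ has a ranking. If $T_C$ has a least ranking $\rho$, then $C$ has a lower limit, and
\begin{equation}\label{eq:coloring}
\rho(a,t_1,\dots,t_j)=a-j+C^*(a,t_1,\dots,t_j)
\end{equation}
whenever $j\leq a<t_1<\dots<t_j$.
\end{lemma}

\begin{proof}
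If $C$ takes values in $\{0,1\}$, give $(a,t_1,\dots,t_j)\in T_C$ the value $a-j+1$. If $C^*$ exists, use the right side of \eqref{eq:coloring} on the proper initial segments, and give $S\cat\tau\in T_C$ the value $C(S)-|\tau|$. In both cases we obtain a ranking.

A least ranking $\rho$ satisfies the second equation of \eqref{eq:rho}, as shown in the last paragraph of the previous proof. Downward induction on $|\tau|$ gives $\rho(S\cat\tau)=C(S)-|\tau|$ for $|\tau|\leq C(S)$. In particular $\rho(S)=C(S)$. Downward induction on $j$ gives $\rho(a,t_1,\dots,t_j)\geq a-j$. So \eqref{eq:coloring} defines an $\Nat$-valued extension $C^*$ of $C$, and it is a lower limit by \eqref{eq:rho}.
\end{proof}

\begin{theorem}\label{thm:reversal}
$\RCA_0+\MEF$ proves $\forall X\exists Y(Y=X^{(\omega)})$.
\end{theorem}

\begin{proof}
We first recover $\ACA_0$, by showing that every $f\colon\Nat\to\Nat$ has a range. Let $T$ consist of all sequences $(n)$, and of those $(n,t)$ for which $f(i)=n$ for some $i<t$. Giving these sequences the values $2$ and $1$ respectively defines a ranking. By Lemma \ref{lem:up} and $\MEF$, the ring $R_T$ has a minimal Euclidean function $\mu$.

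If $n$ is not a value of $f$, we may lower the value of the ranking at $(n)$ to $1$. So $\mu(p_{(n)})\leq1$ by Lemma \ref{lem:up}. If $n$ is a value of $f$, then $(n,t)\in T$ for all large $t$, and two applications of Lemma \ref{lem:descent} give $\mu(p_{(n)})\geq2$. Thus the range of $f$ exists.

Now work in $\ACA_0$ and fix $X$. Define $C\colon[\Nat]^{!\omega}\to2$ by
$$
C(a,t_1,\dots,t_a)=1\iff e\in X[t_1,\dots,t_k],\qquad\text{where }a=\pair{k,e}.
$$
By Lemma \ref{lem:coloring} and Theorem \ref{thm:transfer}, the ring $R_{T_C}$ is Euclidean. By $\MEF$ and the same two results, $C$ has a lower limit $C^*$. Let $Y_k$ be the set of $e$ such that $C^*$ has value $1$ at the one-term sequence $(\pair{k,e})$.

We claim that if $Z_0,\dots,Z_k$ is a sequence of sets with $Z_0=X$ and $Z_{i+1}=Z_i'$ for $i<k$, then $Y_k=Z_k$. Fix $a=\pair{k,e}$. For $j\geq k$, the color of an exactly large set with minimum $a$ does not depend on the entries after $t_j$. So the equivalence
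$$
C^*(a,t_1,\dots,t_j)=1\iff e\in Z_{k-j}[t_1,\dots,t_j]
$$
holds for $j=k$. By \eqref{eq:approx} it passes from $j+1$ to $j$. Arithmetical induction gives the case $j=0$, which is the claim.

Consider the statement that $Y_0=X$ and $Y_{i+1}=Y_i'$ for all $i<k$. It is arithmetical in $X$ and $C^*$, and it holds for $k=0$ by the claim. If it holds for $k$, then the claim applied to $Y_0,\dots,Y_k,Y_k'$ gives $Y_{k+1}=Y_k'$. So it holds for all $k$, and $\{\pair{k,e}:e\in Y_k\}$ is the $\omega$-jump of $X$.
\end{proof}

The coloring just used has true limits, and each of them accounts for one jump. A lower limit can account for two. This shows that Proposition \ref{prop:upper} is sharp at all levels at once.

\begin{theorem}\label{thm:levels}
There is a computable domain with a computable Euclidean function in which $M_n$ is $\Pi^0_{2n}$-complete for every $n\geq1$, uniformly in $n$. Its minimal Euclidean function has degree $0^{(\omega)}$.
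\end{theorem}

\begin{proof}
Write $\exists^\infty$ for ``there are infinitely many''. We use the normal form of Kreisel, Shoenfield and Wang \cite{KSW}: there is a computable relation $Q$ such that for all $n\geq1$ and all $e$,
$$
e\notin0^{(2n)}\iff\exists^\infty t_1\cdots\exists^\infty t_n\ Q(n,e,t_1,\dots,t_n).
$$
We recall the argument, to make the uniformity in $n$ visible. A $\Pi^0_{2n+2}$ statement can be written effectively as $\exists^\infty u\,B(u)$, with $B$ computable in $0^{(2n)}$. For $n=0$ this is the required form. For $n\geq1$, let $P(u,v)$ say that $v$ codes the accepting computation of $B(u)$ with correct oracle answers, together with the exact stages at which the positive answers are enumerated relative to $0^{(2n-1)}$. Then $P$ is $\Pi^0_{2n}$, and each $u$ has at most one such $v$. So the statement is equivalent to $\exists^\infty\pair{u,v}\,P(u,v)$, and we continue recursively with $P$.

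Let $T$ consist of the sequences $(\pair{n,e},t_1,\dots,t_j)$ with $n\geq1$ such that either $j<n$, or $j=n$ and $Q(n,e,t_1,\dots,t_n)$ fails. The values $n-j+1$ form a computable ranking, so $R_T$ has a computable Euclidean function. By \eqref{eq:rho} and downward induction on $j\leq n$,
$$
\rho(\pair{n,e},t_1,\dots,t_j)=
\begin{cases}
n-j&\text{if }\exists^\infty t_{j+1}\cdots\exists^\infty t_n\ Q(n,e,t_1,\dots,t_n),\\
n-j+1&\text{otherwise.}
\end{cases}
$$
Hence $p_{(\pair{n,e})}\in M_n$ if and only if $e\notin0^{(2n)}$. Proposition \ref{prop:upper} supplies the upper bounds.
\end{proof}

\paragraph{Arbitrary Euclidean functions.}
Every Euclidean function bounds the minimal one. So we can make all of them complicated by making the minimal one grow fast. For transfinite functions we need a further device, in which a failed attempt to leave $T$ is followed by a new attempt.

Let $L\colon\Nat\to\Nat\setminus\{0,1\}$. A {\em block} is a sequence of length $L(n)$, where $n$ is its first entry. Suppose that some blocks have been declared {\em good}. Every finite sequence has a unique form $B_1\cat\cdots\cat B_l\cat\tau$, where the $B_i$ are blocks and $\tau$ is a proper initial segment of a block. The {\em repetition set} consists of the sequences in which no $B_i$ is good. Its members with $\tau$ empty are its {\em starting points}.

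A nonempty initial segment $\tau$ of a block is {\em promising} if it is a good block, or if it is proper and $\tau\cat t$ is promising for infinitely many $t$.

\begin{lemma}\label{lem:blocks}
If for some $L_0$ there are infinitely many $n$ such that $L(n)=L_0$ and $(n)$ is promising, then the repetition set has a ranking. If no sequence $(n)$ is promising, it has none.
\end{lemma}

\begin{proof}
For the first part, give the starting points the value $L_0$. Consider any other member, and let $n$ be the first entry of its last part $\tau$. Give it the value $L(n)-|\tau|$ if $\tau$ is promising, and $L(n)-|\tau|+L_0$ if not. At a starting point, or when $\tau$ is promising, infinitely many promising one-term extensions have a smaller value. When $\tau$ is not promising, all one-term extensions do.

For the second part, suppose that $w$ is a ranking, and take a starting point $\sigma$ with $w(\sigma)$ least. A proper segment that is not promising has only finitely many promising one-term extensions. So we can extend $\sigma$ one entry at a time, lowering $w$ at each step and keeping the added part unpromising. When the added part is a complete block, we have reached a starting point of smaller value. This is a contradiction.
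\end{proof}

For sets $T_m$ of sequences, put $\bigoplus_mT_m=\{(m)\cat\sigma:\sigma\in T_m\}$. A ranking of this set amounts to a ranking of each $T_m$.

\begin{theorem}\label{thm:all}
There is a computable Euclidean domain $R$ with the following properties.
\begin{enumerate}
\item Every Euclidean function on $R$ computes $0^{(\omega)}$.
\item For every transfinite Euclidean function $\varphi$ on $R$, the relation $\varphi(y)<\varphi(z)$ computes every arithmetical set. In particular, this relation is not arithmetical.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\geq1$ let $f_k(a)$ be the least $s$ such that, for all $i<k$, the sets $(0^{(i)})'_s$ and $0^{(i+1)}$ agree below $a$. The function $f_k$ is nondecreasing. If $i<k$, $e<a$ and $s\geq f_k(a)$, then
$$
e\in0^{(i+1)}\iff e\in(0^{(i)})'_s.
$$
By recursion on $i$, every function bounding $f_k$ computes $0^{(k)}$. In the same way, every function bounding $a\mapsto f_a(a)$ for $a\geq 1$ computes $0^{(\omega)}$.

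Fix an index $c$ with $f_k(a)=\{c\}^{0^{(k)}}(\pair{k,a})$ for all $k\geq1$ and all $a$. Define the computable approximation
$$
f_k(a;t_1,\dots,t_k)=\{c\}^{\emptyset[t_1,\dots,t_k]}_{t_1}(\pair{k,a}),
$$
with value $0$ if this bounded computation does not halt. By \eqref{eq:approx}, the successive limits in $t_k,\dots,t_2$ exist, and taking them replaces the oracle by $(0^{(k-1)})'_{t_1}$. Hence
\begin{equation}\label{eq:lim}
\lim_{t_1}\cdots\lim_{t_k}f_k(a;t_1,\dots,t_k)=f_k(a).
\end{equation}

Color the exactly large sets by $C(a,t_1,\dots,t_a)=f_a(a;t_1,\dots,t_a)$ for $a\geq1$, and give $\{0\}$ the color $0$. By \eqref{eq:lim}, $C$ has a lower limit, and $C^*(a)=f_a(a)$ for $a\geq1$. Put $T_0=T_C$. This set has a ranking by Lemma \ref{lem:coloring}.

For $k\geq1$ let $T_k$ be the repetition set for blocks of constant length $k+2$, where $(a,v,t_1,\dots,t_k)$ is good if $v\geq f_k(a;t_1,\dots,t_k)$. By \eqref{eq:lim}, the pair $(a,v)$ is promising whenever $v\geq f_k(a)$. So every $(a)$ is promising, and $T_k$ has a ranking by Lemma \ref{lem:blocks}.

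Let $T=\bigoplus_kT_k$. Then $R=R_T$ is a computable Euclidean domain.

(1) Let $\varphi$ be a Euclidean function on $R$. By \eqref{eq:rho} and \eqref{eq:coloring}, for $a\geq1$ we have
$$
\varphi(p_{(0,a)})\geq\mu(p_{(0,a)})=a+f_a(a).
$$
So $\varphi$ computes $0^{(\omega)}$.

(2) Let $\varphi$ be a transfinite Euclidean function and fix $k\geq1$. Consider the pairs $(\sigma,d)$ such that $\sigma$ is $(k)$ followed by a starting point of $T_k$, and $d$ carries $\sigma$. Fix such a pair with $\varphi(d)$ least.

Given $n$, search for numbers $a\geq n$ and $v$, and for an element $r$ that carries $\sigma\cat(a,v)$ and satisfies $\varphi(r)<\varphi(d)$. The search is computable in the relation $\varphi(y)<\varphi(z)$. It succeeds by two applications of Lemma \ref{lem:descent}.

Suppose that the numbers found satisfy $v<f_k(a)$. Apply Lemma \ref{lem:descent} another $k$ times, starting from $r$. By \eqref{eq:lim}, we can choose $t_1,\dots,t_k$ successively so large that $f_k(a;t_1,\dots,t_k)=f_k(a)$. The block $B=(a,v,t_1,\dots,t_k)$ is then not good, and $\sigma\cat B$ is carried by an element of value less than $\varphi(d)$. This contradicts the choice of $(\sigma,d)$.

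Therefore $v\geq f_k(a)\geq f_k(n)$. The search thus computes a bound for $f_k$, and hence it computes $0^{(k)}$.
\end{proof}

\subsection{Upper Bounds}

The remaining implication is the formalization of Motzkin's proof.

\begin{theorem}\label{thm:upper}
$\ACA_0^+$ proves $\MEF$.
\end{theorem}

\begin{proof}
Let $R$ be a Euclidean domain. Equation \eqref{eq:motzkin} is an arithmetical recursion along $\Nat$, so $\{(n,d):d\in M_n\}$ exists as a single set. For any Euclidean function $\varphi$, the statement that $d\in M_{\varphi(d)}$ for all $d\in R^\bullet$ follows by arithmetical induction, with this set and $\varphi$ as parameters. Thus $\mu(d)=\min\{n:d\in M_n\}$ is total. It is Euclidean by \eqref{eq:motzkin}, and it lies below every Euclidean function.
\end{proof}

\section{Motzkin's Theorem for transfinite Euclidean functions}\label{sec:transfinite}

Let $\TMEF$ be the following statement: if a domain has a Euclidean function with values in a well-order $W$, then it has a minimal one among those with values in $W$.

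For a well-order $V$, let $\omega^V$ be the set of formal sums $\omega^{v_1}+\dots+\omega^{v_k}$ with $k\geq0$ and $v_1\geq\dots\geq v_k$ in $V$, ordered lexicographically. The system $\ACA_0$ proves that $\omega^V$ is a well-order (see \cite{Hir}). The natural sum on $\omega^V$ merges the two lists of exponents. It is commutative, associative and strictly increasing in each argument, and it has $0$ as its neutral element.

These are the only properties of addition used in Lemma \ref{lem:up}. Hence that lemma and Theorem \ref{thm:transfer} hold in $\ACA_0$, with the same proofs, for rankings and Euclidean functions with values in $\omega^V$. The second equation of \eqref{eq:rho} takes the form in which we proved it:
\begin{equation}\label{eq:transfinite}
\rho(\sigma)=\min\{\beta:\rho(\sigma\cat t)<\beta\text{ for infinitely many }t\}\qquad(\sigma\in T).
\end{equation}

\begin{theorem}\label{thm:atr}
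$\TMEF$ is equivalent to $\ATR_0$ over $\RCA_0$.
\end{theorem}

\begin{proof}
In $\ATR_0$ we can iterate \eqref{eq:motzkin} along $W$. The proof of Theorem \ref{thm:upper}, with arithmetical transfinite induction, then gives $\TMEF$.

Conversely, assume $\TMEF$. The case $W=\Nat$ is $\MEF$, so $\ACA_0$ is available. By \cite[Theorem V.6.8]{Sim}, it suffices to show that of any two well-orders $X$ and $Y$, one is isomorphic to an initial segment of the other, possibly the whole of it.

Take $X$ and $Y$ with disjoint fields contained in $\Nat$, and put $V=X+Y$ and $W=\omega^V$. For $v\in V$ let $P(v)$ be the set of predecessors of $v$ in its own summand. Let $v[t]$ be the $V$-largest element of $P(v)\cap\{0,\dots,t-1\}$, undefined if this set is empty. Let $T$ consist of the sequences $\sigma=(v,t_1,\dots,t_j)$, with $v\in V$ and $j\geq0$, for which
$$
\operatorname{end}(\sigma)=v[t_1]\cdots[t_j]
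$$
is defined. The values $\omega^{\operatorname{end}(\sigma)}$ form a $W$-valued ranking of $T$. Applying $\TMEF$ to $R_T$, we obtain a least $W$-valued ranking $\rho$. Let $g(v)$ be its value at the one-term sequence $(v)$.

We prove the following by arithmetical transfinite induction on $v$: if $\operatorname{end}(\sigma)=v$, then $\rho(\sigma)$ is the least nonzero element of $W$ that exceeds $g(u)$ for all $u\in P(v)$.

By the induction hypothesis, $g$ is strictly increasing on $P(v)$, and $\rho(\sigma\cat t)=g(v[t])$ whenever $v[t]$ is defined. Otherwise $\rho(\sigma\cat t)=0$. So $\rho(\sigma\cat t)$ is nondecreasing in $t$, and for each $u\in P(v)$ it is eventually at least $g(u)$. The assertion for $v$ now follows from \eqref{eq:transfinite}.

Thus $g$ maps each of $X$ and $Y$ isomorphically onto an initial segment of $W\setminus\{0\}$. One of these segments contains the other, and this gives the required comparison.
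\end{proof}

\section{The complexity of being Euclidean}

We now show that Motzkin's criterion has the least possible logical complexity, even if the ring is known to be a principal ideal domain. We first give a condition under which $R_T$ is one.

\begin{lemma}\label{lem:pid}
Suppose that for all $\sigma\in T$ and all $s$ there is a sequence $\tau$, with all entries at least $s$, such that $\sigma\cat\tau\notin T$. Then $R_T$ is a principal ideal domain.
\end{lemma}

\begin{proof}
Since $R_T$ has unique factorization, it suffices to show that any two distinct primes $b,p$ with nonempty labels generate the unit ideal. Let $I$ be the ideal they generate. Let $\delta(\sigma)$ be the least length of a sequence $\tau$, with entries at least $h(b)$, such that $\sigma\cat\tau\notin T$.

Suppose that $d\in I$ is a prime different from $b$ with nonempty label. Choose an $h(b)$-successor $G$ of $\ell(d)$ by extending each member of $\ell(d)$ so that $\delta$ decreases. Then $(b,d,G)$ is admissible. The corresponding prime $r_j=b-x_jd$ lies in $I$, differs from $b$, and has label $G$. Starting from $p$ and repeating this step, we reach a prime in $I$ with empty label. That prime is a unit.
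\end{proof}

As usual, a set is $\Pi^0_{\omega+1}$ if it is $\Pi^0_2$ relative to $0^{(\omega)}$. Completeness refers to computable many-one reductions.

\begin{theorem}\label{thm:index}$\,$
\begin{enumerate}
\item The set of indices of computable Euclidean domains is $\Pi^0_{\omega+1}$-complete.
\item The set of indices of computable transfinitely Euclidean domains is $\Pi^1_1$-complete.
\end{enumerate}
In both cases the reduction can be chosen to produce only principal ideal domains.
\end{theorem}

\begin{proof}
Being an index of a computable domain is an arithmetical property.

(1) The upper bound follows from Motzkin's criterion and Proposition \ref{prop:upper}.

Let $P$ be $\Pi^0_{\omega+1}$. The correctness of finitely many answers about $0^{(\omega)}$ can be expressed effectively as a single question to a finite jump. So there are computable functions $k=k(e,m,n)\geq1$ and $i=i(e,m,n)$ such that
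$$
e\in P\iff\forall m\,\exists n\ \bigl(i\in0^{(k)}\bigr).
$$
We may assume that, for fixed $e$ and $m$, each pair $(k,i)$ that occurs does so for infinitely many $n$.

Fix $e$ and $m$. Take as blocks the sequences $(n,t_1,\dots,t_k)$ with $k=k(e,m,n)$. Declare such a block good if $t_1=n$ or $i\in\emptyset[t_1,\dots,t_k]$. The first alternative concerns only one value of $t_1$. So by \eqref{eq:approx}, the sequence $(n)$ is promising if and only if $i\in0^{(k)}$.

Let $T_m$ be the repetition set and let $T=\bigoplus_mT_m$. This set is computable uniformly in $e$. By Lemma \ref{lem:blocks} and Theorem \ref{thm:transfer}, the ring $R_T$ is Euclidean if and only if $e\in P$. Every constant block is good, so Lemma \ref{lem:pid} applies.

(2) Call a nonempty set $Z\subseteq R^\bullet$ an {\em obstruction} if for each $d\in Z$ some residue class modulo $d$ is contained in $Z$. If $R$ has a transfinite Euclidean function, there is no obstruction, as one sees by considering an element of $Z$ of least value. If $R$ has none, iterate \eqref{eq:motzkin} through the countable ordinals. The nonzero elements that never appear form an obstruction. So being transfinitely Euclidean is $\Pi^1_1$.

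For hardness, let $S\subseteq\Nat^{<\omega}$ be a computable tree. Let $T$ be the tree of sequences that have no two equal consecutive entries and that bound, entry by entry, some member of $S$ of the same length. Then $T$ is computable uniformly in $S$, and it satisfies the hypothesis of Lemma \ref{lem:pid}.

If $S$ is well-founded, so is $T$, by K\"onig's Lemma. The usual rank function of $T$, increased by one, then gives an ordinal-valued ranking. If $S$ has a path $f$, then $T$ has no ordinal-valued ranking. Indeed, given one, we could choose $t_0<t_1<\cdots$ with $t_j\geq f(j)$ so that its values along this sequence decrease forever. By Section \ref{sec:transfinite}, the ring $R_T$ is transfinitely Euclidean if and only if $S$ is well-founded.
\end{proof}

\section{Conclusion and Future Research}

The upper bounds that come from Motzkin's construction are all attained. His theorem has the same strength as Ramsey's Theorem for exactly large sets, and its transfinite form has the strength of $\ATR_0$. For a suitable computable domain, finding any Euclidean function is as hard as deciding arithmetical truth. Two further questions arise from the proofs.

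The first concerns Theorem \ref{thm:all}(2). There the reduction of $0^{(k)}$ to a transfinite Euclidean function depends on a parameter chosen separately for each $k$. Is there a computable Euclidean domain, in the ordinary $\Nat$-valued sense, all of whose transfinite Euclidean functions compute $0^{(\omega)}$?

The second concerns the size of the rings. Lemma \ref{lem:algebra} relies on an infinite supply of indeterminates. We do not know the strength of $\MEF$ for domains of finite transcendence degree, or even for subrings of the field of algebraic numbers.

\end{document}
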